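# A short proof of the classification of singular solutions of the flat Escobar–Yamabe equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin, Liao and Xiong, and independently Bogo, recently classified the positive solutions of the boundary Yamabe equation on a half-space with one boundary singularity. Both proofs rest on a sharp gradient estimate and a quantitative spectral analysis of Robin problems. We replace these by one Rellich identity, which works in every dimension $n\ge3$. This gives a short proof of the full classification by necksize, including existence, smooth dependence and the behaviour of the period at both ends of the family.

## 1. Introduction

Let $n\ge 3$, and put
$$a=\frac{n-2}{2}\ge\frac12,\qquad p=\frac n{n-2}=1+\frac1a .$$
Let $\mathbb R^n_+=\{(\bar x,x_n):x_n\ge0\}$. We study positive solutions $U\in C^\infty(\mathbb R^n_+\setminus\{0\})$ of
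$$\Delta U=0\ \text{ for }x_n>0,\qquad -\partial_{x_n}U=aU^p\ \text{ on }\partial\mathbb R^n_+\setminus\{0\}.\tag{1}$$
The singularity is *removable* if $U(\cdot,0)$ extends continuously across $0$. This is the case for the *bubbles*
$$U(x)=\left(\frac{2\lambda}{|\bar x-x_0|^2+(x_n+\lambda)^2}\right)^{a},\qquad x_0\in\mathbb R^{n-1},\ \lambda>0.\tag{2}$$

On the hemisphere $\mathbb S^{n-1}_+$, let $\beta\in[0,L]$ be the distance from the pole, where $L=\pi/2$. Put $\omega=\sin^{2a}\beta$. A function on $\mathbb R\times\mathbb S^{n-1}_+$ is *symmetric* if it depends only on $(t,\beta)$. On such functions the operator $\mathcal A=-\partial_t^2-\Delta_{\mathbb S^{n-1}}+a^2$ is
$$\mathcal Av=-v_{tt}-\omega^{-1}(\omega v_\beta)_\beta+a^2v .$$
Let $C_n(\beta)>0$ be the smooth solution of $\mathcal AC_n=0$ with $C_n(L)=1$, and let $c=C_n'(L)>0$. The substitution
$$U(r\theta)=(c/a)^a\,r^{-a}\,v(-\log r,\theta)\tag{3}$$
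turns (1), for symmetric $v$, into
$$\mathcal Av=0,\qquad v_\beta(t,L)=c\,w(t)^p,\qquad\text{where } w(t)=v(t,L).\tag{4}$$
Solutions of (4) are always understood to be positive, smooth and symmetric, and $w$ always denotes the trace of $v$. Let $\mathcal S$ be the set of solutions with $0<\inf w\le\sup w<\infty$. It contains $C_n$.

**Theorem A.**

1. *For each $\varepsilon\in(0,1)$ there is exactly one $v_\varepsilon\in\mathcal S$ with $w_\varepsilon(0)=\min w_\varepsilon=\varepsilon$. It is even and periodic in $t$. If $T_\varepsilon$ is its least period, then*
$$w_\varepsilon'>0\ \text{ on }(0,T_\varepsilon/2),\qquad w_\varepsilon''(0)>0>w_\varepsilon''(T_\varepsilon/2).$$
2. *Every $v\in\mathcal S\setminus\{C_n\}$ equals $v_\varepsilon(t+\tau,\beta)$ for a unique $\varepsilon\in(0,1)$ and a phase $\tau$ that is unique modulo $T_\varepsilon$.*
3. *For all $k\ge0$ and $0<\gamma<1$, the map $\varepsilon\mapsto\big(T_\varepsilon,v_\varepsilon(T_\varepsilon\,\cdot,\cdot)\big)$ is smooth from $(0,1)$ into $(0,\infty)\times C^{k,\gamma}\big((\mathbb R/\mathbb Z)\times\mathbb S^{n-1}_+\big)$.*
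4. *As $\varepsilon\to1$, $v_\varepsilon\to C_n$ uniformly with all derivatives, and $T_\varepsilon$ tends to the period $T_*$ of the linearized oscillation at $C_n$ (see §5).*
5. *As $\varepsilon\to0$, $T_\varepsilon=\frac4{n-2}\log\frac1\varepsilon+O(1)$.*

Set $v_1=C_n$.

**Theorem B.** *Let $U$ be a positive solution of (1). If the singularity is removable, then $U$ is a bubble (2), with unique $x_0$ and $\lambda$. Otherwise $U$ is given by (3) with $v=v_\varepsilon(\cdot+\tau,\cdot)$, for a unique $\varepsilon\in(0,1]$. The phase $\tau$ is unique modulo $T_\varepsilon$ if $\varepsilon<1$, and arbitrary if $\varepsilon=1$. Conversely, both families solve (1), with removable and nonremovable singularities respectively.*

### Previous work

Caffarelli, Jin, Sire and Xiong [CJSX] proved symmetry and two-sided bounds for singular solutions. DelaTorre, del Pino, González and Wei [DPGW] constructed periodic solutions. Two proofs of the classification are known.

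* Jin, Liao and Xiong [JLX26] parametrize the solutions by their Hamiltonian energy, and then by necksize. They develop a two-dimensional solution theory for linear Robin problems and combine it with local rigidity of energy levels, bifurcation and continuation.
* Bogo [B] proves Theorems A and B in the form above. The core is a uniqueness theorem for even and odd solutions of a linear Robin problem, which occupies three appendices. For $n\ge5$ it uses second-order inequalities for the trace and moving spectral projections. For $n=3,4$ it uses separate numerical estimates of integral kernels.

Both proofs first obtain the sharp bound $b\le n/2$ for the Robin coefficient from a Bochner-type gradient estimate. Analogous classifications are known for fractional orders near $1$ [ADORW] and for the polyharmonic equation [FK, K]. An extension to all orders in $(0,1)$ is announced in [JLX26].

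### What is new

The theorems are not new. The contribution is **Lemma 1** and its proof. The lemma gives uniqueness in both parities and all dimensions, assuming about the coefficient only that $b\ge0$ and $b'\le b$. Its proof is one application of the divergence theorem. No upper bound on $b$ is needed, and $b'\le b$ follows at once from the monotonicity proved in [CJSX]. So the sharp gradient estimate, the second-order inequalities, the eigenfunction expansions and the distinction between dimensions all disappear.

The lemma is inspired by the monotonicity formula of Cabré–Sire [CS] and Frank–Lenzmann–Silvestre [FLS], and uses the same vector field. The new points are to apply it to $Y/\cosh at$ or $Y/\sinh at$, and to insert a suitable weight.

The deduction of periodicity by reflections is a known scheme [vdB, FK, ADORW, B]. The continuation in $\varepsilon$ and the auxiliary functions $I,J,F$ below are taken from [B]. We shorten the continuation by dividing by the amplitude, as in Crandall–Rabinowitz [CR]. This removes the variational construction of a first solution and the separate analysis of $\varepsilon\to1$. We use no result of [B] or [JLX26]. We do not treat the further results of [JLX26], such as the energy parametrization and the local asymptotics.

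### Results used

Besides the maximum principle and standard linear elliptic theory, we use two published facts about positive solutions of (1). Both earlier proofs also start from them.

**(N)** *If the singularity is nonremovable, then $|x|^aU(x)$ lies between two positive constants near $0$. Moreover $U=U(|\bar x|,x_n)$, and $U$ is nonincreasing in $|\bar x|$.* This is [CJSX, Theorem 1.1, the remark after it, and Theorem 1.3], with $\sigma=1/2$.

**(R)** *If the singularity is removable, then $U$ is a bubble.* Indeed, $U$ is then a weak solution across $0$ [CJSX, proof of Proposition 3.4]. The Liouville theorem of Li and Zhu [LZ] applies; see [JLX14, Theorem 1.8] for weak solutions.

## 2. The uniqueness lemma

**Lemma 1.** *Let $b\in C^1[0,\infty)$ satisfy $b\ge0$ and $b'\le b$. Let $Y$ be smooth and symmetric on $\mathbb R\times\mathbb S^{n-1}_+$, and either even or odd in $t$. Suppose that for $t\ge0$*
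$$\mathcal AY=0,\qquad Y_\beta(t,L)=b(t)Y(t,L),\qquad |Y|+|\nabla Y|=O(e^{at}).$$
*If $Y(0,L)=Y_t(0,L)=0$, then $Y\equiv0$.*

*Proof.* We work in the half-strip $t>0$, $0<\beta<L$, with the Euclidean gradient and divergence in $(t,\beta)$. Put
$$\begin{aligned}
h&=\cosh at, & \chi&=h^2 &&\text{if $Y$ is even},\\
h&=\sinh at, & \chi&=h^2+\tfrac12\cos^2\beta &&\text{if $Y$ is odd}.
\end{aligned}$$
In both cases $Z=Y/h$ is smooth on $\mathbb R\times[0,L]$ and even in $t$, and $Z(0,L)=0$. Let $\rho=h^2\omega$. Since $h''=a^2h$,
$$\operatorname{div}(\rho\nabla Z)=0,\qquad Z_\beta=bZ\ \text{ on }\beta=L.$$

**Step 1: the Rellich identity.** Let
$$X=e^{-t}(\sin\beta,\cos\beta),\qquad R=2(X\cdot\nabla Z)\nabla Z-|\nabla Z|^2X .$$
Then $|R|=e^{-t}|\nabla Z|^2$. The components of $X$ satisfy the Cauchy–Riemann equations, so $2\sum_{i,j}\partial_iX_j\,\partial_iZ\,\partial_jZ=|\nabla Z|^2\operatorname{div}X$. Together with the equation for $Z$, this gives
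$$\operatorname{div}(\rho R)=-|\nabla Z|^2\,X\cdot\nabla\rho=-\rho\, e^{-t}\Lambda\,|\nabla Z|^2,$$
where
$$\Lambda=2a\Big(q\sin\beta+\frac{\cos^2\beta}{\sin\beta}\Big),\qquad q=\frac{h'}{ah}.$$
Hence
$$\operatorname{div}\Big(\frac\rho\chi R\Big)\le-\frac\rho\chi\, e^{-t}\Big(\Lambda-\frac{|\nabla\chi|}{\chi}\Big)|\nabla Z|^2 .\tag{5}$$

**Step 2: $\Lambda>|\nabla\chi|/\chi$ in the open half-strip.** In the even case $q=\tanh at<1$, so
$$\Lambda>2aq\Big(\sin\beta+\frac{\cos^2\beta}{\sin\beta}\Big)=\frac{2aq}{\sin\beta}\ge2aq=\frac{|\nabla\chi|}\chi .$$
In the odd case $q=\coth at>1$ and $q^2=1+h^{-2}$. Therefore
$$\frac{\Lambda^2}{4a^2}>q^2\sin^2\beta+\cos^2\beta=\frac{h^2+\sin^2\beta}{h^2},\qquad \chi^2\ge h^2(h^2+\cos^2\beta).$$
Multiplying these inequalities and using $2a\ge1$, we get
$$\chi^2\Lambda^2>4a^2\big(h^4+h^2+\sin^2\beta\cos^2\beta\big)\ge4a^2h^2(1+h^2)+\sin^2\beta\cos^2\beta=|\nabla\chi|^2 .$$

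**Step 3: the boundary terms.** Note that $0\le\rho/\chi\le1$, with the value $0$ on $\beta=0$ and the value $1$ on $\beta=L$. We compute the outward flux of $(\rho/\chi)R$ through the sides of $[\delta,N]\times[0,L]$.

* On $\beta=0$ the flux is zero.
* On $t=N$ it is $O(e^{-N})$, because $\nabla Z$ is bounded.
* On $t=\delta$ it equals
$$e^{-\delta}\int_0^L\frac\rho\chi\Big[\sin\beta\,(Z_\beta^2-Z_t^2)-2\cos\beta\,Z_tZ_\beta\Big]d\beta .$$
This is at least $-O(\delta)$, because $Z_t(\delta,\cdot)=O(\delta)$ by evenness.
* On $\beta=L$ it equals
$$\int_\delta^Ne^{-t}b\,(Z^2)_t\,dt=\Big[e^{-t}bZ^2\Big]_\delta^N+\int_\delta^Ne^{-t}(b-b')Z^2\,dt\ \ge\ -b(\delta)Z(\delta,L)^2 .$$
The right side tends to $0$ with $\delta$, because $Z(0,L)=0$.

So the total flux has nonnegative lower limit as $\delta\to0$ and $N\to\infty$. By the divergence theorem, (5) and Step 2, this forces $\nabla Z\equiv0$. Thus $Z\equiv Z(0,L)=0$. ∎

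## 3. Elementary bounds

From now on $K$ denotes positive constants that depend only on $n$.

**Lemma 2.**

(a) *If $U$ solves (1) with a nonremovable singularity, then the function $v$ in (3) belongs to $\mathcal S$. In particular, every solution of (4) with $\limsup_{t\to+\infty}w>0$ belongs to $\mathcal S$.*

(b) *Every $v\in\mathcal S$ satisfies*
$$|w'|\le aw,\qquad v(t,\beta)\le2w(t)\le K.\tag{6}$$

(c) *Every $v\in\mathcal S$ has bounded derivatives of all orders. A sequence $v_j\in\mathcal S$ with $\inf_jw_j(0)>0$ has a subsequence converging in $C^\infty_{\rm loc}$ to a bounded solution of (4).*

*Proof.* (a) The Kelvin transform $U^*(x)=|x|^{-2a}U(x/|x|^2)$ solves (1) and corresponds to $v(-t,\cdot)$. Its singularity is also nonremovable. Otherwise $U^*$ would be a bubble by (R), and so would $U$, since the Kelvin transform maps bubbles to bubbles.

Apply (N) to $U$ and to $U^*$. It shows that $v$ is symmetric and lies between two positive constants near both ends, hence everywhere. It also shows that $e^{at}w(t)$ and $e^{at}w(-t)$ are nondecreasing, which means $|w'|\le aw$.

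If $v$ solves (4) and $\limsup_{t\to+\infty}w>0$, then $U(\cdot,0)$ is unbounded near $0$. So all these conclusions apply to $v$. In particular they hold for every $v\in\mathcal S$.

(b) Fix $t_0$. The function $2w(t_0)\cosh a(t-t_0)$ is annihilated by $\mathcal A$. It dominates $v$ on $\beta=L$ because $|w'|\le aw$, and for large $|t|$ because $v$ is bounded. The maximum principle gives $v(t_0,\cdot)\le2w(t_0)$.

Next let $J(t)=\int_0^L\omega v\,d\beta$, so that $J\le\pi w$. Integrating (4) gives
$$-J''+a^2J=cw^p,\qquad\text{hence}\qquad J(t)=\frac c{2a}\int_{\mathbb R}e^{-a|t-s|}w(s)^p\,ds,\tag{7}$$
since $J$ is bounded. Inserting $w(s)\ge w(t)e^{-a|t-s|}$ gives $w^p\le KJ\le K\pi w$. This bounds $w$ in terms of $n$.

(c) By (6), $v$ is uniformly bounded and the Neumann datum $cw^p$ is uniformly Lipschitz. Schauder estimates for the Neumann problem bound $v$ in $C^{1,\gamma}$. By iteration they bound all derivatives locally, in terms of a local positive lower bound for $w$. This proves the first claim. The second follows because $w_j(t)\ge w_j(0)e^{-a|t|}$. The limit has positive trace, so it is positive by the strong maximum principle. ∎

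## 4. Symmetry, uniqueness and periodicity

Let $v,\hat v\in\mathcal S$ have traces $w,\hat w$. Their difference solves the linear problem of Lemma 1 with
$$b=cp\int_0^1\big(\sigma w+(1-\sigma)\hat w\big)^{1/a}\,d\sigma>0 .$$
By (6), $e^{-at}w$ and $e^{-at}\hat w$ are nonincreasing. Hence so is $e^{-t}b$, that is, $b'\le b$. Taking $\hat v=v$ gives the same inequality for the coefficient $b=cpw^{1/a}$ of the linearized equation, which $v_t$ solves. Differences and $v_t$ have the required growth by Lemma 2(c).

Since $\mathcal S$ is invariant under translation and reflection in $t$, Lemma 1 has three consequences.

**(i)** *If $w'(t_0)=0$, then $v$ is even about $t_0$.* Apply the lemma to the odd function $v(t_0+t,\beta)-v(t_0-t,\beta)$.

**(ii)** *If $w(0)=\hat w(0)$ and $w'(0)=\hat w'(0)=0$, then $v=\hat v$.* Apply the lemma to $v-\hat v$, which is even by (i).

**(iii)** *If $w'(t_0)=w''(t_0)=0$, then $v=C_n$.* Apply the lemma to $v_t(t_0+t,\beta)$, which is odd by (i). It gives $v_t\equiv0$. So $v$ is a multiple of $C_n$, and the boundary condition makes the multiple $1$.

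Now let $v\in\mathcal S\setminus\{C_n\}$. By Green's formula, the bounded function $I(t)=\int_0^L\omega C_nv\,d\beta$ satisfies
$$I''=c\,(w-w^p).\tag{8}$$

We claim that $w$ has at least two critical points. Suppose not. Then $w$ is monotone near $\pm\infty$ and has positive limits there. Both limits equal $1$, since otherwise (8) would make $I$ unbounded. If $w$ took the value $1$ at some point, Rolle's theorem would give a critical point on each side of that point. So $w-1$ never vanishes. By (8), $I$ is then strictly convex or strictly concave on $\mathbb R$, which is impossible for a bounded function.

Composing the reflections (i) about two critical points shows that $v$ is periodic. Translate it so that $w(0)=\min w$. By (iii) all critical points of $w$ are nondegenerate. So there is a first positive one, say $T/2$, and
$$w'>0\ \text{ on }(0,T/2),\qquad w''(0)>0>w''(T/2).$$
The reflections about $0$ and $T/2$ show that $T$ is a period of $v$ and that the minimum points of $w$ form the set $T\mathbb Z$. Hence the periods of $v$ are exactly the multiples of $T$. Integrating (8) over a period gives
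$$\min w<1<\max w.\tag{9}$$
Finally, by (ii) the translated solution is determined by $\varepsilon=\min w$. This proves parts 1 and 2 of Theorem A, except for the existence of $v_\varepsilon$.

## 5. Existence and smooth dependence

Let $\phi>0$ be the first eigenfunction of $-\Delta_{\mathbb S^{n-1}}+a^2$ on $\mathbb S^{n-1}_+$ with the boundary condition $\phi_\beta=pc\,\phi$. It is symmetric because the first eigenvalue is simple. Normalize it by $\phi(L)=1$. The eigenvalue is negative, since the test function $C_n$ gives
$$\int_0^L\omega\,\big((C_n')^2+a^2C_n^2\big)\,d\beta-pc=(1-p)c<0 .$$
Write this eigenvalue as $-(2\pi/T_*)^2$ with $T_*>0$. Then $\phi(\beta)\cos(2\pi t/T_*)$ solves the linearization of (4) at $C_n$.

We look for solutions of the form
$$v(t,\beta)=C_n(\beta)+(\varepsilon-1)\,z(t/T,\beta),\tag{10}$$
where $z(s,\beta)$ is even and $1$-periodic in $s$. Write $y=z(\cdot,L)$, and put
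$$\mathcal A_T=-T^{-2}\partial_s^2-\Delta_{\mathbb S^{n-1}}+a^2,\qquad g(\varepsilon,y)=cp\int_0^y\big(1+(\varepsilon-1)\eta\big)^{1/a}d\eta .$$
For $\varepsilon\neq1$, equation (4) together with $w(0)=\varepsilon$ is equivalent to
$$\mathcal F(z,T,\varepsilon):=\big(\mathcal A_Tz,\ \ z_\beta(\cdot,L)-g(\varepsilon,y),\ \ y(0)-1\big)=0 .$$
Fix $k\ge2$ and $\gamma\in(0,1)$, and work in Hölder spaces of even, symmetric, $1$-periodic functions. Then $\mathcal F$ is a smooth map from the open set
$$\{T>0,\ C_n+(\varepsilon-1)z>0\}\subset C^{k,\gamma}\times\mathbb R^2$$
into $C^{k-2,\gamma}\times C^{k-1,\gamma}(\mathbb R/\mathbb Z)\times\mathbb R$. The value $\varepsilon=1$ is included.

Let $E$ consist of $1$ and of those $\varepsilon\in(0,1)$ for which $v_\varepsilon$ exists. Each $\varepsilon\in E$ gives a zero $(z_\varepsilon,T_\varepsilon,\varepsilon)$ of $\mathcal F$. For $\varepsilon<1$ it is defined by (10) and §4. For $\varepsilon=1$ we take $z_1=\phi(\beta)\cos2\pi s$ and $T_1=T_*$. In both cases
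$$y'<0\ \text{ on }(0,\tfrac12),\qquad y''(0)<0<y''(\tfrac12).\tag{11}$$

**$E$ is open in $(0,1]$.** At one of these zeros $(z,T,\varepsilon)$, the derivative of $\mathcal F$ in $(z,T)$ is
$$(\zeta,\mu)\mapsto\big(\mathcal A_T\zeta+2\mu T^{-3}z_{ss},\ \ (\zeta_\beta-b\zeta)(\cdot,L),\ \ \zeta(0,L)\big),\qquad b=cp\,w_\varepsilon(Ts)^{1/a}.$$
It is a compact perturbation of $(\zeta,\mu)\mapsto(\mathcal A_T\zeta,\zeta_\beta(\cdot,L),\mu)$. The latter is an isomorphism, because the Neumann problem for $\mathcal A_T$ is uniquely solvable. So the derivative is invertible if it is injective.

Let $(\zeta,\mu)$ lie in its kernel. We have $\mathcal A_T(sz_s)=-2T^{-2}z_{ss}$, and $(z_s)_\beta=bz_s$ on $\beta=L$. Hence
$$Y=\zeta-\frac\mu T\,s\,z_s$$
satisfies $\mathcal A_TY=0$, and $Y_\beta=bY$ on $\beta=L$. It is even and vanishes at $(0,L)$, and $|Y|+|\nabla Y|$ grows at most linearly. Lemma 1, applied in the variable $t=Ts$, gives $Y\equiv0$. Since $\zeta$ is bounded and $z_s$ is periodic and not identically zero, $\mu=0$. Then $\zeta=0$.

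The implicit function theorem now gives a smooth curve of zeros, parametrized by $\varepsilon'$ near $\varepsilon$. Condition (11) persists along it, because it is $C^2$-open among even $1$-periodic functions. For $\varepsilon'<1$, formula (10) therefore gives a solution in $\mathcal S$, smooth by elliptic regularity, with $w(0)=\min w=\varepsilon'$ and least period $T$. So $\varepsilon'\in E$. By uniqueness, the curve is $(z_{\varepsilon'},T_{\varepsilon'})$ for $\varepsilon'\le1$.

**$E$ is closed in $(0,1]$.** Let $\varepsilon_j\in E$ tend to $\varepsilon\in(0,1)$. By Lemma 2(c), a subsequence of $v_{\varepsilon_j}$ converges to a bounded solution with $w(0)=\min w=\varepsilon$. So $\varepsilon\in E$.

Thus $E=(0,1]$, which completes part 1. We have also shown that $\varepsilon\mapsto(z_\varepsilon,T_\varepsilon)$ is smooth on all of $(0,1]$, with values in $C^{k,\gamma}\times\mathbb R$, for every $k$ and $\gamma$. By (10), this gives parts 3 and 4.

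## 6. The period for small necksize

Write $v=v_\varepsilon$, $T=T_\varepsilon$ and $\ell=a^{-1}\log(1/\varepsilon)$. By (6),
$$w(t)\le e^{a(t-\ell)}\qquad(t\ge0).\tag{12}$$
Since $w(T/2)>1$ by (9), we get $\ell<T/2$. It remains to bound $T/2-\ell$ from above as $\varepsilon\to0$.

We first show that $w(\ell)\ge1/K$. By Green's formula, $M(t)=\int_0^L\omega\cos\beta\;v\,d\beta$ satisfies $-M''+(a+1)^2M=w$. Arguing as for (7), we get $w\le KM\le KJ$. So $J$ is comparable to $w$, with constants depending only on $n$.

Formula (7) gives $|J'|\le aJ$. On $[0,T/2]$ the function $J'$ vanishes at both endpoints and satisfies $-(J')''+a^2J'=c(w^p)'\ge0$, so $J'\ge0$ there. Hence $F=J'+aJ$ is comparable to $w$ on $[0,T/2]$, and on this interval
$$F'=aF-cw^p\ge aF-KF^p .$$
Therefore $G=F^{-1/a}$ satisfies $G'\le-G+K$ and $G(0)\le K\varepsilon^{-1/a}=Ke^{\ell}$. It follows that $G(\ell)\le K$, so $w(\ell)\ge1/K$.

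Now suppose that $T/2-\ell\to\infty$ along a sequence $\varepsilon\to0$. By Lemma 2(c), a subsequence of the translates $v_\varepsilon(\cdot+\ell,\cdot)$ converges to a solution of (4). Its trace is positive and nondecreasing on $[0,\infty)$, so the solution belongs to $\mathcal S$ by Lemma 2(a). But by (12), and since $\ell\to\infty$, its trace is at most $e^{at}$ on all of $\mathbb R$. This contradicts the definition of $\mathcal S$.

Hence $T_\varepsilon=2\ell+O(1)$. This is part 5, and Theorem A is proved. ∎

## 7. Proof of Theorem B

If the singularity is removable, $U$ is a bubble by (R). Its trace has its only maximum at $x_0$, with value $(2/\lambda)^a$. This determines $x_0$ and $\lambda$.

If the singularity is nonremovable, then $v\in\mathcal S$ by Lemma 2(a). Theorem A gives the representation and the uniqueness statements, with $\varepsilon=\min w$.

Conversely, the bubbles are smooth across $0$ and solve (1) by direct computation. The functions (3) with $v=v_\varepsilon(\cdot+\tau,\cdot)$ solve (1) because $v$ solves (4). Their traces are at least $(c/a)^a\varepsilon|\bar x|^{-a}$, so their singularities are nonremovable. ∎
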